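\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dv}{div}

\title[Contracting surfaces: a direct proof]{Contracting surfaces by
non-concave speeds: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Andrews proved that a convex surface shrinks to a round point under any
strictly monotone speed which is homogeneous of degree one in the principal
curvatures. We give a simpler proof. One monotone integral, combined with
interior estimates at points of large curvature, controls the whole surface
and gives smooth convergence with a rate.
\end{abstract}
\maketitle

\section{Introduction}

Huisken \cite{Hu} showed that convex hypersurfaces moving by mean curvature
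shrink to round points. The same behaviour was established for two fully
nonlinear speeds by Chow \cite{Ch1,Ch2}, and for wide classes of convex or
concave speeds by Andrews \cite{A1,A3}. For surfaces, Andrews \cite{A4}
removed every condition on the second derivatives of the speed. The purpose
of this paper is to give a simpler proof of that result:

\begin{theorem}[Andrews]\label{thm:main}
Let $F$ be a smooth symmetric function on $(0,\infty)^2$, homogeneous of
degree one, with $\partial F/\partial\kappa_i>0$ and $F(1,1)=1$. Let
$x_0:S^2\to\RR^3$ be a smooth, strictly convex embedding. Then the problem
\begin{equation}\label{eq:flow}
 \partial_tx=-F(\kappa_1,\kappa_2)\,\nu,\qquad x(\cdot,0)=x_0,
\end{equation}
with $\nu$ the outward normal and $\kappa_i$ the principal curvatures, has a
unique maximal solution by smooth, strictly convex embeddings $x_t$,
$0\le t<T<\infty$. As $t\to T$, the maps $x_t$ tend uniformly to a point
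$p\in\RR^3$, and $(x_t-p)/\sqrt{2(T-t)}$ tends in $C^\infty$ to an embedding
whose image is the unit sphere centred at the origin.
\end{theorem}

The proof in \cite{A4} first bounds the pinching ratio $\kappa_1/\kappa_2$,
where $\kappa_1\ge\kappa_2$. It then compares circumradius with inradius
\cite{A1}, introduces spherical barriers, and bounds the speed above by Tso's
method \cite{Tso} and below by the Harnack inequality. The interior estimates
of \cite{A2} give a subsequential limit, the strong maximum principle
identifies it, and a linearization about the sphere gives full convergence.

Of these steps we keep only the pinching bound and the interior estimates,
and we prove both. The others are replaced by the fact that
\[
 \int_{M_t}\Big(\log\frac{\kappa_1}{\kappa_2}\Big)^{N}F^3\,d\mu
\]
is non-increasing for large $N$. This integral scales like a curvature, so it
becomes small when the surface is magnified about a point of large curvature.
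By interpolation the derivatives of the curvature are then small there. The
Gauss image has diameter $\pi$, so the curvature is nearly constant on the
whole surface. The errors are powers of the curvature scale, and the theorem
follows by integrating in time. Both the pinching bound and the monotonicity
come from one short calculation with the Gauss and Codazzi equations, which
needs no formula for the second derivatives of a function of eigenvalues.

Several ideas are taken from earlier work. Integral bounds of this type
originate in \cite[\S5]{Hu}. For surfaces with general speeds they were
developed by Andrews, Langford and McCoy \cite{ALM}, and applied to umbilic
estimates in \cite{La,LM}. In those works they are the input to a Stampacchia
iteration based on the Michael--Simon inequality, neither of which is needed
here. The calculation in principal frames is a parabolic version of the proof
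of Hilbert's lemma \cite[\S5-2]{dC}; such frames are also used in \cite{LM}.
Obtaining decay of derivatives by interpolation is familiar from
\cite{Ha,Sch}, and our use of the Gauss map corresponds to the use of Myers'
theorem in \cite{Ha,Hu}. The H\"older estimate for second derivatives in
Section~\ref{sec:reg} follows Andrews' argument in \cite[\S3]{A2}. It is
included so that only linear regularity theory has to be quoted.

\section{Notation and standard results}\label{sec:prelim}

On $M_t=x_t(S^2)$ let $A=d\nu$ be the shape operator, with eigenvalues
$\kappa_1\ge\kappa_2>0$, trace $H$, determinant $K$ and trace-free part
$A^\circ$. The speed is a smooth function of $A$ \cite{Gl}. Its derivative
$\dot F^{ij}$ is diagonal in a principal frame, with entries
$\dot F_i=\partial F/\partial\kappa_i$. We put
$\LL=\dot F^{ij}\nabla_i\nabla_j$. The hypotheses give
$\kappa_2\le F\le\kappa_1$ and $\kappa_1\dot F_1+\kappa_2\dot F_2=F$.

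Written for graphs over $M_0$, \eqref{eq:flow} is a strictly parabolic scalar
equation. It therefore has a unique smooth, strictly convex solution on a
maximal interval $[0,T)$, and the usual variation formulae hold \cite{HP}:
\begin{equation}\label{eq:var}
 \partial_t\nu=\nabla F,\qquad \partial_t\,d\mu=-FH\,d\mu,\qquad
 \partial_tA=\nabla^2F+FA^2 .
\end{equation}
Thus $(\partial_t-\LL)F=F\sum\dot F_i\kappa_i^2$, and so
\begin{equation}\label{eq:speed}
 \kappa_2F^2\le(\partial_t-\LL)F\le\kappa_1F^2 .
\end{equation}
In particular $\min_{M_t}F$ is non-decreasing. We also recall Hadamard's
theorem: a closed connected immersed surface with $K>0$ is embedded and
convex, and its Gauss map is a diffeomorphism.

We use the following classical estimates for smooth functions on discs
$B_r\subset\RR^2$ and cylinders $Q_r=B_r\times(-r^2,0]$. The coefficients
satisfy $\Lambda^{-1}I\le(a^{ij})\le\Lambda I$ and $|b|\le\Lambda$, we take
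$r\le1$, and $\gamma\in(0,1)$ depends only on $\Lambda$.
\begin{itemize}
\item[(a)] (Krylov--Safonov and Schauder; \cite{KS},
\cite[Chapters IV and VII]{Li}.) If $v_t=a^{ij}D_{ij}v+b^iD_iv$ on $Q_r$, then
$\|v\|_{C^\gamma(Q_{r/2})}\le C(\Lambda,r)\sup|v|$. Bounds for $\sup|v|$ and
for the coefficients in a parabolic H\"older space $C^{k,\theta}$ give
interior bounds for $v$ in $C^{k+2,\theta}$.
\item[(b)] (Morrey--Nirenberg; \cite[Theorem 12.4]{GT}.) If
$a^{ij}D_{ij}\phi=\psi$ on $B_r(y)$ and $|y'-y|\le r/2$, then
\[
 |D\phi(y')-D\phi(y)|\le C(\Lambda)\big(|y'-y|/r\big)^\gamma
 \big(\sup|D\phi|+r\sup|\psi|\big).
\]
\item[(c)] (Interpolation.) On $B_r$, for $N\ge2$ and $k\ge0$,
\[
 \|\phi\|_{C^k}^2\le C(k,N,r)\,\|\phi\|_{L^N}\|\phi\|_{C^{2k+1}} .
\]
\end{itemize}

\section{Estimates on the pinching ratio}\label{sec:pinch}

Put $q=\log(\kappa_1/\kappa_2)$ and $f=\log F$. We compute on the open set
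$\{q>0\}$, where $q$ is smooth, and write $E=|\nabla f|+|\nabla q|$. In this
section $c$ and $C$ are positive constants depending only on the function $F$
and an upper bound for $q$. By homogeneity, the quantities
\[
 \dot F_i,\qquad \rho_i=\frac F{\kappa_i},\qquad
 \lambda=\rho_2-\rho_1=\frac{F(\kappa_1-\kappa_2)}K
\]
are smooth functions of $q$ alone, and $\lambda=\rho_1(e^q-1)$ lies between
$cq$ and $Cq$.

Let $e_1,e_2$ be a local orthonormal principal frame, and define
$\alpha,\beta$ by $\nabla_{e_2}e_1=\alpha e_2$ and
$\nabla_{e_1}e_2=\beta e_1$. The vector field $W=\alpha e_1+\beta e_2$ does
not depend on the signs of the $e_i$, so it is defined on all of $\{q>0\}$.
The Codazzi and Gauss equations read
\begin{gather}
 e_1\kappa_2=(\kappa_1-\kappa_2)\alpha,\qquad
 e_2\kappa_1=-(\kappa_1-\kappa_2)\beta,\notag\\
 K=-\dv W=-e_1\alpha-e_2\beta-\alpha^2-\beta^2.\label{eq:gauss}
\end{gather}
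Write $f_i=e_if$ and $f_{ii}=e_ie_if$, and likewise for $q$. The chain rule
and Euler's relation give
\[
 F\,\nabla\log\kappa_2=\nabla F-\kappa_1\dot F_1\nabla q,\qquad
 F\,\nabla\log\kappa_1=\nabla F+\kappa_2\dot F_2\nabla q ,
\]
so the Codazzi equations become
\begin{equation}\label{eq:codazzi}
 \lambda\alpha=\rho_1f_1-\dot F_1q_1,\qquad
 \lambda\beta=-\rho_2f_2-\dot F_2q_2 .
\end{equation}
Hence $|W|\le CE/q$. The components of the symmetric tensor $\nabla A$ are
the numbers $e_j\kappa_i$, so also $|\nabla A|\le CFE$ and
$|\nabla\dot F^{ij}|\le CE$.

Let $\equiv$ denote equality up to an error of size at most $C|\nabla q|E/q$.
By \eqref{eq:var} we have
$\partial_t\kappa_i=\nabla^2F(e_i,e_i)+F\kappa_i^2$, and therefore
\[
 \partial_tq=\rho_1(f_{11}+f_1^2+\beta f_2)-\rho_2(f_{22}+f_2^2+\alpha f_1)
 +\lambda K .
\]
To compute the last term, differentiate the two equations \eqref{eq:codazzi}
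along $e_1$ and $e_2$ respectively, and substitute in \eqref{eq:gauss}.
Derivatives of $\lambda$, $\rho_i$ and $\dot F_i$ carry a factor $\nabla q$,
so they contribute only errors. Since
$\LL q\equiv\dot F_1q_{11}+\dot F_2q_{22}$, the result is
\[
 \lambda K\equiv\LL q-\rho_1f_{11}+\rho_2f_{22}-\lambda|W|^2 .
\]
The second derivatives of $f$ thus cancel in $\partial_tq$. By
\eqref{eq:codazzi} the remaining terms in $f$ are
\[
 \rho_1f_1^2-\rho_2\alpha f_1\equiv-\rho_1\alpha f_1\equiv-\lambda\alpha^2,
 \qquad
 \rho_1\beta f_2-\rho_2f_2^2\equiv\rho_2\beta f_2\equiv-\lambda\beta^2 .
\]
So $(\partial_t-\LL)q\equiv-2\lambda|W|^2$. As \eqref{eq:codazzi} gives
$\lambda^2|W|^2\ge c|\nabla f|^2-C|\nabla q|^2$, we arrive at
\begin{equation}\label{eq:key}
 q\,(\partial_t-\LL)q\le-cE^2+C|\nabla q|E .
\end{equation}
At a positive spatial maximum of $q$ this gives $\partial_tq\le0$. Hence
$\max_{M_t}q$ is non-increasing, and the constants $c$ and $C$ can be chosen
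independent of time.

Now let $w=q^NF^3$, with $N\ge4$ even; the constants will not depend on $N$.
Since $q^2$ is a smooth function of $K/H^2$, the function $w$ is smooth
everywhere, and its derivatives up to second order vanish at umbilics.
Elsewhere, \eqref{eq:speed} and \eqref{eq:key} give
\begin{align*}
 \frac{(\partial_t-\LL)w}{w}
 &=\frac Nq(\partial_t-\LL)q+\frac3F(\partial_t-\LL)F
  -\sum_i\dot F_i\Big(\frac{N(N-1)}{q^2}q_i^2+\frac{6N}qq_if_i+6f_i^2\Big)\\
 &\le\frac1{q^2}\big(-cN^2|\nabla q|^2+CN|\nabla q|E-cNE^2\big)+CK .
\end{align*}
We integrate $\LL w$ by parts, and do the same for $Kw=-w\dv W$:
\[
 \int(\LL w+CKw)\,d\mu\le C\int_{\{q>0\}}\frac Eq\,|\nabla w|\,d\mu
 \le C\int_{\{q>0\}}\frac w{q^2}\big(N|\nabla q|E+E^2\big)\,d\mu .
\]
The umbilics contribute no boundary term. Indeed $E$ is bounded on each
$M_t$, so a cut-off $\chi(q/\delta)$ which vanishes near $q=0$ introduces an
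error $O(\delta^{N-2})$. Since $\partial_t\,d\mu\le0$, it follows that
\[
 \frac d{dt}\int w\,d\mu\le\int_{\{q>0\}}\frac w{q^2}
 \big(-cN^2|\nabla q|^2+CN|\nabla q|E-(cN-C)E^2\big)\,d\mu .
\]
The first two terms in the bracket sum to at most $C^2E^2/(4c)$, so the
bracket is non-positive when $N$ is large. We have shown:

\begin{proposition}\label{prop:pinch}
There is an $N\ge4$, depending only on $F$ and $\max_{M_0}q$, such that
$\max_{M_t}q$ and $\int_{M_t}q^NF^3\,d\mu$ are non-increasing on $[0,T)$.
\end{proposition}

In particular $cF\le\kappa_i\le CF$. By \eqref{eq:speed} we then have
$(\partial_t-\LL)F\ge cF^3$, and the maximum principle shows that $T<\infty$.

\section{Regularity and convergence}\label{sec:reg}

Fix $N$ as above, and put
\[
 \sigma=\frac1{2N},\qquad m=m(t)=\max_{S^2\times[0,t]}F .
\]
Let $0<\eta<1$. We estimate the curvature at a point where $t\ge T/2$ and
$F\ge\eta m$. From now on constants may also depend on $M_0$, $T$ and $\eta$.

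Multiply lengths by $m$ and times by $m^2$, and choose coordinates in which
the given point is the origin, at time $0$, with $\nu$ pointing downwards.
The solution now extends backwards for a time at least $c$, with $F\le1$ and
$|A|\le C$. At time $0$ the surface lies in the upper half-space and contains
a graph of slope at most $1$ over a disc $B_r$ of definite radius. At a time
$t<0$ the surface encloses this one and lies within distance $|t|$ of it. Its
lower side over $B_r$ is therefore the graph of a convex function
$u(\cdot,t)$ with $-|t|\le u\le r$. In what follows we reduce $r$ several
times, always by a controlled factor.

Convexity gives $|Du|\le C$ on $Q_r$, so the eigenvalues of $D^2u$ are
bounded and have bounded ratio. The flow takes the form
\[
 u_t=F\sqrt{1+|Du|^2}=\Phi(D^2u,Du),\qquad
 \Phi(X,P)=F(\Gamma X\Gamma),\quad\Gamma=(I+P\otimes P)^{-1/2}.
\]
Each first derivative $v$ of $u$, in space or in time, satisfies
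\begin{equation}\label{eq:lin}
 v_t=\Phi_{X_{ij}}D_{ij}v+\Phi_{P_i}D_iv .
\end{equation}
By pinching and homogeneity this equation is uniformly parabolic with bounded
coefficients. So (a) bounds $u_t$ in $C^\gamma(Q_r)$. As $u_t(0,0)\ge\eta$,
we can arrange that $F\ge c$ and $cI\le D^2u\le CI$ on $Q_r$.

Next fix a time and a small vector $\xi$, and let $\phi=u(\cdot+\xi)-u$, so
that $|D\phi|\le C|\xi|$. Subtract the equations $\Phi(D^2u,Du)=u_t$ at
$y+\xi$ and at $y$. The mean value theorem on the convex set
$\{cI\le X\le CI,\ |P|\le C\}$ gives a uniformly elliptic equation
$a^{ij}D_{ij}\phi=\psi$ with $|\psi|\le C|\xi|^\gamma$. Applying (b) on a
disc of radius $|\xi|^{1-\gamma}$, we find with $\varepsilon=\gamma^2$ that
\begin{equation}\label{eq:diff}
 |D\phi(y')-D\phi(y)|\le C|\xi|^{1+\varepsilon}\qquad
 \text{for }|y'-y|\le|\xi| .
\end{equation}
In particular $|Du(y+2\xi)-2Du(y+\xi)+Du(y)|\le C|\xi|^{1+\varepsilon}$.
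Replace $\xi$ here by $2^{-j}\xi$, multiply by $2^{j-1}$ and sum over
$j\ge1$. The sum telescopes and gives
$|D\phi(y)-D^2u(y)\xi|\le C|\xi|^{1+\varepsilon}$. Together with
\eqref{eq:diff} for all $\xi$ of length $|y'-y|$, this bounds $u(\cdot,t)$ in
$C^{2,\varepsilon}(B_r)$.

Since $u$ is Lipschitz in time, interpolation between $C^0$ and
$C^{2,\varepsilon}$ gives
\[
 \|u(\cdot,t)-u(\cdot,t')\|_{C^2}\le C|t-t'|^{\varepsilon/(2+\varepsilon)} .
\]
So the coefficients of \eqref{eq:lin} satisfy a H\"older bound in space and
time. The Schauder estimates in (a), applied repeatedly to $v=D_iu$, now
bound every derivative of $u$ on $Q_r$.

The rescaling has divided the integral in Proposition~\ref{prop:pinch} by
$m$. On our graph $F\ge c$ and $|A^\circ|\le Cq$, so at time $0$ we have
$\|A^\circ\|_{L^N(B_r)}\le Cm^{-1/N}$. By (c),
$|\nabla^kA^\circ|\le C_km^{-\sigma}$ for all $k\ge0$. The Codazzi equation
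$\nabla H=2\dv A^\circ$ gives the same bound for $\nabla^kA$ when $k\ge1$,
and the chain rule gives it for $\nabla^kF$. In the original scale this says:

\begin{proposition}\label{prop:decay}
At every point where $t\ge T/2$ and $F\ge\eta m(t)$,
\[
 |A^\circ|\le Cm^{1-\sigma},\qquad
 |\nabla^kA|+|\nabla^kF|\le C_km^{k+1-\sigma}\quad(k\ge1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the Gauss map $\nu_t$ to define a function $\bar F=F\circ\nu_t^{-1}$ and
a tangent vector field $V=(\nabla F)\circ\nu_t^{-1}$ on the unit sphere.
Corresponding tangent planes are parallel, and the covariant derivative
$\bar\nabla_\xi$ on the sphere corresponds to $\nabla_{A^{-1}\xi}$ on $M_t$.
Wherever Proposition~\ref{prop:decay} applies we have
$|\nabla^jA^{-1}|\le C_jm^{j-1}$, and so
\begin{equation}\label{eq:sphere}
 |\bar\nabla^{k+1}\bar F|\le C_km^{1-\sigma},\qquad
 |\bar\nabla^kV|\le C_km^{2-\sigma}\qquad(k\ge0).
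\end{equation}

The following observation will be used twice. Suppose that, for some $\eta>0$,
\begin{equation}\label{eq:crit}
 \min_{M_t}F\ge\eta m(t)\ \text{ for $t$ near $T$},\qquad\text{and}\qquad
 \int_0^Tm^{2-\sigma}\,dt<\infty .
\end{equation}
By \eqref{eq:var}, $\nu_t$ solves the ordinary differential equation
$\partial_t\nu_t=V\circ\nu_t$, and by \eqref{eq:sphere} each $C^k$ norm of
$V$ is integrable in time. Gronwall's inequality shows that $\nu_t$ converges
in $C^\infty$, with Jacobian bounded away from zero. The limit $\nu_T$ is a
local diffeomorphism between two-spheres, hence a diffeomorphism. The $C^k$
norms of $\partial_tx=-(\bar F\circ\nu_t)\,\nu_t$ are then at most $C_km$,
which is integrable. So $x_t$ also converges in $C^\infty$, to a map $x_T$.

Suppose that $m$ is bounded. Then \eqref{eq:crit} holds because $\min F$ is
non-decreasing, and $c\le\kappa_i\le C$. Since $dx_t=A^{-1}d\nu_t$, the limit
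$x_T$ is an immersion with $K>0$, and so a strictly convex embedding. The
solution can be continued from $x_T$, which contradicts the maximality of
$T$. Hence $m\to\infty$.

Now take $\eta=\frac12$ and $t$ close to $T$. The value $m=m(t)$ is attained
by $F$ at some time $t'\in[T/2,t]$, and $m(t')=m$. At time $t'$,
\eqref{eq:sphere} gives $|\bar\nabla\bar F|\le Cm^{1-\sigma}$ wherever
$\bar F\ge m/2$. Follow a great circle arc of length at most $\pi$ from the
maximum point. Until $\bar F$ reaches $m/2$ it is at least
$m-\pi Cm^{1-\sigma}$, so for large $m$ it never reaches $m/2$. This lower
bound therefore holds on all of $M_{t'}$. As $\min F$ is non-decreasing,
\[
 (1-Cm^{-\sigma})\,m\le F\le m\qquad\text{on }M_t .
\]
Thus Proposition~\ref{prop:decay} applies at every point for $t$ near $T$. It
turns \eqref{eq:speed} into $\partial_tF=F^3(1+O(m^{-\sigma}))$, that is,
$\partial_t(F^{-2})=-2+O(m^{-\sigma})$. Put $R=\sqrt{2(T-t)}$ and integrate
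from $t$ to $T$. Since $F\to\infty$ and $m$ is non-decreasing, we obtain
\begin{equation}\label{eq:rate}
 RF=1+O(m^{-\sigma}),\qquad\text{and hence}\qquad Rm\to1 .
\end{equation}
So $m^{2-\sigma}\le C(T-t)^{\sigma/2-1}$, and \eqref{eq:crit} holds. Thus
$\nu_t\to\nu_T$ and $x_t\to x_T$ smoothly. This time
$dx_t=A^{-1}d\nu_t\to0$, so $x_T$ is a constant $p$.

Finally, \eqref{eq:sphere} and \eqref{eq:rate} show that $R\bar F\to1$ in
$C^\infty$, and so $RF\nu\to\nu_T$ in $C^\infty$. Integrating \eqref{eq:flow}
gives
\[
 \frac{x_t-p}{R(t)}=\int_t^T(RF\nu)(\cdot,s)\,\frac{ds}{R(t)R(s)},
 \qquad\text{where}\qquad\int_t^T\frac{ds}{R(t)R(s)}=1 .
\]
These averages also converge in $C^\infty$ to $\nu_T$, which is a
diffeomorphism onto the unit sphere.
\end{proof}

\section{Remarks on the argument}

The last step gives a rate. By \eqref{eq:sphere} and \eqref{eq:rate}, both
$\nu_t-\nu_T$ and $R\bar F-1$ are $O(R^\sigma)$ in every $C^k$ norm, so
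\[
 \Big\|\frac{x_t-p}{\sqrt{2(T-t)}}-\nu_T\Big\|_{C^k}\le C_k(T-t)^{\sigma/2},
\]
where $\sigma$ depends only on $F$ and the pinching ratio of $M_0$.

Homogeneity of degree one makes \eqref{eq:lin} uniformly parabolic before any
lower bound on the rescaled speed is known, and this is what allows the
estimates to start from a single point. For speeds of higher degree that
equation degenerates where the speed is small. The supplementary result on
such speeds in \cite[\S5]{A4} is not treated here.

\end{document}
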